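\documentclass[twocolumn,amsmath,amssymb,aps,prl]{revtex4-1}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Universality of current fluctuations in Sinai-type chains with strongly correlated non-Gaussian disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a Sinai chain whose potential is a fractional Brownian motion of Hurst index $H$, all positive moments of the steady current through a segment of length $L$ decay as $L^{-(1-H)}$. Oshanin, Rosso and Schehr, who found this law, proposed that it extends to any potential, with $1-H$ replaced by the persistence exponent $\theta$. We prove this, with matching upper and lower bounds and for all $\theta<1$, for every stationary force field in which a local change can shift the rest of the potential. No Gaussian, Markov, mixing or moment assumption is made. For example, all moments are of order $L^{-1/8}$ when the forces are the spins of a row of the critical planar Ising model. The key estimate is that such a potential visits on average at most $\exp(Cu^{2/3})$ sites within a distance $u\geq1$ of a barrier before crossing it. The power $2/3$ is optimal, and without a local condition the proposed law is false.
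\end{abstract}

\maketitle

Random walks in quenched random force fields are the standard setting in which transport is controlled by rare configurations of disorder \cite{kks,sinai}. They model the motion of a helix-coil boundary along a heteropolymer \cite{pgg} and the unzipping of DNA \cite{lubensky}. The functionals they generate also give the survival probability of a population in a fluctuating environment \cite{kozlov}. Further applications are reviewed in \cite{bg}.

On the lattice, a walker at site $X$ steps right with probability $p_X\in(0,1)$ and left with probability $q_X=1-p_X$. The potential $V_X$, $X\in\mathbb Z$, has $V_0=0$ and increments $\xi_X=V_X-V_{X-1}=\ln(q_X/p_X)$. Throughout, $(\xi_X)$ is a stationary sequence. Let a reservoir at $X=0$ inject independent walkers at rate $1/2$ and absorb those which return, and put a sink at $X=L$. The gambler's ruin formula gives the steady current
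\begin{equation}\label{current}
J_L=\frac{1}{2\tau_L}\,,\qquad \tau_L=\sum_{l=0}^{L-1}e^{V_l}\,.
\end{equation}
We shall compare its disorder moments $\mu_k(L)=\E\{J_L^k\}$, for real $k>0$, with the persistence probability
\begin{equation}
S(L)=\Prob\{V_1<0,\dots,V_{L-1}<0\}\,,\qquad S(1)=1\,.
\end{equation}
We set $N(L)=\sum_{l=1}^LS(l)$, and write $\asymp$ between quantities whose ratio stays between two positive constants as $L$ varies.

For independent centered increments of finite variance, the mean current decays as $L^{-1/2}$ \cite{kozlov,omm,monthus}. The link with persistence is understood for independent increments under Spitzer's condition \cite{agkv}, and for finite Markov environments \cite{gll}. Oshanin, Rosso and Schehr \cite{ors} took $V$ to be a fractional Brownian motion (fBm) and obtained the decay $L^{-(1-H)}$ for every $k$. Their argument rests on Molchan's persistence exponent \cite{molchan} and on a moving-boundary estimate, proved up to logarithmic factors by Aurzada and Baumgarten \cite{ab}. Other Gaussian environments were studied in \cite{adgp}. The logarithmic factors in the persistence probability of fBm were removed recently, by M\"onch for $H<1/2$ \cite{monch} and by Hashorva and Novikov for all $H$ \cite{hn}.

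Reference \cite{ors} also argued, heuristically, that the moments decay as $L^{-\theta}$ for \textit{any} potential with persistence exponent $\theta$. The proofs just listed use independence, the Markov property or Gaussian tools. For general stationary increments, Aurzada, Guillotin-Plantard and P\`ene \cite{agp} related $S(L)$ to the mean maximum by counting records. But $\mu_k(L)$ also involves potentials which rise to a height $u$, and these may be penalized by as little as $e^{-ku}$. The general comparison of heights in \cite{agp} needs (conditionally) positively associated increments and loses a factor exponential in $u$. This is too much when $k$ is small or the disorder is weak.

In this Letter we prove the general law under one local condition. Let $U_n=V_{-n}$, $n\geq0$, be the potential read from right to left. We call the disorder \textit{flexible}, with parameters $r\in\mathbb N$ and $0<\kappa\leq1$, if for each $n\geq0$ one can couple $U$ with a sequence $\tilde U$ of the same law, equal to $U$ up to index $n$, as follows. Given $U_0,\dots,U_n$, with probability at least $\kappa$ there are integers $1\leq a,b\leq r$ and a number $\Delta$ with $\kappa\leq|\Delta|\leq1/\kappa$ such that
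\begin{equation}\label{flex}
\tilde U_{n+b+j}=U_{n+a+j}+\Delta\qquad\text{for all }j\geq0\,.
\end{equation}
In words, a local modification can shift everything beyond it. This is a version of the finite-energy condition of percolation theory \cite{ns}. Usually one simply redraws one increment given all the others. We check below that fBm is flexible for every $H$.

Our main result is that \textit{for any flexible disorder, all $L\geq1$ and all $k>0$,}
\begin{equation}\label{main}
e^{-Ck}\leq\frac{2^k}{N(L)}\sum_{l=1}^L\mu_k(l)\leq e^{C/\min(k,1)^2}\,,
\end{equation}
\textit{and for all $u\geq1$,}
\begin{equation}\label{tail}
\sum_{l=1}^L\Prob\{2J_l\geq e^{-u}\}\leq e^{Cu^{2/3}}N(L)\,,
\end{equation}
\textit{where $C$ depends only on $r$ and $\kappa$. In particular, if $S(L)\asymp L^{-\theta}$ with $0\leq\theta<1$, then}
\begin{equation}\label{theta}
\mu_k(L)\asymp L^{-\theta}\qquad\text{\textit{for every }}k>0\,.
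\end{equation}
Likewise, $S(L)=L^{-\theta+o(1)}$ with $\theta<1$ implies $\mu_k(L)=L^{-\theta+o(1)}$.

The exponent can be read off from the mean maximum $m(L)=\E\{\max_{0\leq l\leq L}V_l\}$, and a bias $F$ can be included by replacing $V_l$ with $V_l-Fl$ in (\ref{current}). \textit{If the disorder is flexible, the $\xi_X$ are bounded and centered, and $m(L)\asymp L^H$ with $0<H<1$, then for every $k>0$}
\begin{equation}\label{hurst}
\mu_k(L)\asymp L^{-(1-H)}+F\,,
\end{equation}
\textit{uniformly in $0\leq F\leq\kappa/(2r)$.}

Three features deserve comment. a) The constants in (\ref{main}) and (\ref{tail}) do not depend on the range of the correlations, and no scaling limit, moment or ergodicity is required. b) The powers $k^{-2}$ and $u^{2/3}$ cannot be improved. c) We obtain two-sided bounds and not limiting amplitudes. This is unavoidable here, since $\mu_1(L)/S(L)$ can oscillate even when $S(L)$ is asymptotically a pure power.

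The argument has three parts: (i) we reduce the results to a bound on the time spent near a barrier, (ii) we prove this bound through a differential inequality in an auxiliary inverse temperature, and (iii) we work out examples, including those which establish b) and c), and one which shows that flexibility cannot simply be dropped.

We start by passing to records, as in \cite{agp}. Put
\[
M_n=\max_{0\leq j\leq n}U_j\,,\quad D_n=M_n-U_n\,,\quad Y_n=\sum_{j=0}^ne^{U_j-U_n}\,.
\]
Call $n$ a record if $U_n>U_j$ for all $0\leq j<n$. The index $0$ is a record. By stationarity, $(U_{n-l}-U_n)_{0\leq l\leq n}$ has the law of $(V_l)_{0\leq l\leq n}$. Hence $Y_n$ has the law of $\tau_{n+1}$, and $N(L)$ is the mean size of the set $\mathcal R_L$ of records $n<L$.

The barrier bound is the following. Let $i\geq0$, let $h$ be a function of $U_0,\dots,U_i$, and let $T=\inf\{n\geq i:U_n>h\}$. Then, for $0<\beta\leq1$, almost surely
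\begin{equation}\label{green}
\E\Big\{\sum_{i\leq n<T}e^{-\beta(h-U_n)}\,\Big|\,U_0,\dots,U_i\Big\}\leq e^{C_0/\beta^2},
\end{equation}
with $C_0=C_0(r,\kappa)$. We assume it for the moment. A record $n\geq i$ with $U_n\in[h-1,h)$ necessarily precedes $T$, so the case $\beta=1$ gives
\begin{multline}\label{unit}
\E\big\{\#\{\text{records }n\geq i:\ h-1\leq U_n<h\}\\
\big|\,U_0,\dots,U_i\big\}\leq e^{1+C_0}.
\end{multline}

For the upper bounds, apply (\ref{green}) with $h=U_i$ on the event that $i$ is a record. Then $T$ is the next record, and $h-U_n=D_n$ for $i\leq n<T$. Summing over $i<L$,
\begin{equation}\label{upper}
\sum_{n<L}\E\{e^{-\beta D_n}\}\leq e^{C_0/\beta^2}N(L)\,.
\end{equation}
Since $Y_n\geq e^{D_n}$, the choice $\beta=\min(k,1)$ gives the right side of (\ref{main}). Markov's inequality with $\beta=u^{-1/3}$ gives (\ref{tail}).

For the lower bound, exchange the order of summation:
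\[
\sum_{n\in\mathcal R_L}Y_n=\sum_{j<L}e^{-D_j}\sum_{n\in\mathcal R_L,\,n\geq j}e^{-(U_n-M_j)}\,.
\]
Every record $n\geq j$ has $U_n\geq M_j$. Sort these records by the integer part $p$ of $U_n-M_j$ and use (\ref{unit}) with $h=M_j+p+1$. Given $U_0,\dots,U_j$, the inner sum then has mean at most $e^{1+C_0}\sum_{p\geq0}e^{-p}\leq e^{2+C_0}$. By (\ref{upper}) with $\beta=1$,
\[
\E\Big\{\sum_{n\in\mathcal R_L}Y_n\Big\}\leq e^{C}N(L)\,,\qquad C=2C_0+2\,.
\]
Now $N(L)^{-1}\E\{\sum_{n\in\mathcal R_L}\cdots\}$ is a probability average. Jensen's inequality yields $\E\{\sum_{n\in\mathcal R_L}Y_n^{-k}\}\geq e^{-Ck}N(L)$, which implies the left side of (\ref{main}).

To remove the sum over lengths, note that a nonnegative nonincreasing sequence $a_L$, such as $\mu_k(L)$ or $S(L)$, with partial sums $\Sigma(L)$ satisfies
\begin{equation}\label{mono}
\frac{\Sigma(qL)-\Sigma(L)}{qL}\leq a_L\leq\frac{\Sigma(L)}{L}\,,\qquad q\in\mathbb N\,.
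\end{equation}
Suppose that $\Sigma\asymp\psi$, where $\psi(qL)\geq q^\eta\psi(L)$ for some $\eta>0$. A large fixed $q$ then gives $a_L\asymp\psi(L)/L$. With $\psi=L^{1-\theta}$ this proves (\ref{theta}). For the version with $o(1)$ in the exponent, take $q=\lceil L^\epsilon\rceil$ with $\epsilon$ arbitrarily small.

To prove (\ref{hurst}), apply (\ref{unit}) with $h=p+1$ at the first index where $U\geq p$, provided that this index is less than $L$. Summing over integers $p\geq0$ gives
\begin{equation}\label{NM}
N(L)\leq e^{1+C_0}\big(1+\E\{M_{L-1}\}\big)\,.
\end{equation}
Conversely, if $|\xi_X|\leq\xi_{\max}$, each record raises the maximum by at most $\xi_{\max}$, so $N(L)\geq1+\E\{M_{L-1}\}/\xi_{\max}$. For centered increments, stationarity gives $\E\{M_n\}=m(n)$. The bias replaces $U_n$ by $U_n+Fn$ and $\Delta$ by $\Delta+F(b-a)$, so the disorder stays flexible with parameters $r$ and $\kappa/2$. The new $\E\{M_n\}$ lies between $\max(m(n),Fn)$ and $m(n)+Fn$. Thus $N(L)\asymp L^H+FL$ uniformly in $F$, and (\ref{hurst}) follows from (\ref{main}) and (\ref{mono}).

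It remains to prove the barrier bound (\ref{green}). It suffices to bound the mean conditioned on an arbitrary event of positive probability determined by $U_0,\dots,U_i$. For $n\geq i$, the two sequences in (\ref{flex}) share this event and the value of $h$. The conditioning therefore preserves all the properties of the coupling, and we omit it from the notation. By monotone convergence, we may also replace $T$ with $\min(T,n_0)$ for a fixed $n_0$, as long as the constants do not depend on $n_0$.

Let $d_n=h-U_n$. Put $w_n=e^{-\beta d_n}\leq1$ for $i\leq n<T$, and $w_n=0$ otherwise. Define
\[
Z=\sum_nw_n\,,\qquad W(\beta)=\E\{Z\}\,,\qquad g(\beta)=\ln W(\beta)\,.
\]
We may assume $W>0$. As $W$ is the Laplace transform of a finite measure on $[0,\infty)$, the function $g$ is smooth and nonincreasing for $\beta>0$. With the mean depth $\bar d=-g'(\beta)$,
\begin{equation}\label{variance}
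\E\Big\{\sum_nw_n(d_n-\bar d)^2\Big\}=Wg''\,.
\end{equation}
We claim that there are $c_0,g_0>0$, depending only on $r$ and $\kappa$, such that for $0<\beta\leq1$
\begin{equation}\label{ode}
g''(\beta)\geq c_0\,g(\beta)^2\qquad\text{whenever }g(\beta)\geq g_0\,.
\end{equation}
The idea is that the depths on the two sides of a typical site can be compared on about $\ln W$ different scales. This would reveal a shift of one side, which flexibility forbids, unless the depths are widely scattered. We make the comparison with a truncated Hilbert transform. A related logarithmic gain underlies the Kwapie\'n--Pe\l czy\'nski inequality for biorthogonal systems \cite{kp}.

Fix $\beta$, and measure length by the weights themselves. Let $t_n=\sum_{j\leq n}w_j$. Define $\phi(t)=d_n-\bar d$ for $t_{n-1}<t\leq t_n$, and $\phi=0$ outside $(0,Z]$. By (\ref{variance}), its norm in $L^2(\mathbb R)$ obeys $\E\{\|\phi\|^2\}=Wg''$. For $K>1$ define the imbalance at $n$,
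\begin{equation}\label{imbalance}
I_n=\sup_{y,\lambda}\left|\int_\lambda^{\lambda K}\!\!\phi(t_n+y+t)\frac{dt}t-\int_1^K\!\!\phi(t_n-t)\frac{dt}t\right|,
\end{equation}
where $0\leq y\leq r$ and $1/\lambda_0\leq\lambda\leq\lambda_0$, with $\lambda_0=e^{1/\kappa}$.

We first show that in every sample
\begin{equation}\label{hilbert}
\sum_nw_nI_n^2\leq B^2\|\phi\|^2\,,
\end{equation}
where $B=B(r,\kappa)$ does not depend on $K$. Let $j_\lambda(t)=1/t$ for $t\geq\lambda$, and $j_\lambda(t)=0$ otherwise. For $|z|\leq r+1$, the difference $|j_\lambda(v-z)-j_1(v)|$ is at most $\lambda_0$. It vanishes for $v\leq-r-1$, and equals $|z|/[v(v-z)]$ for $v\geq r+1+\lambda_0$. It is therefore at most $C_1/(1+v^2)$, with $C_1=C_1(r,\kappa)$. The kernel $\rho_\lambda(t)=j_\lambda(t)-K^{-1}j_\lambda(t/K)$ equals $1/t$ on $[\lambda,\lambda K)$ and vanishes elsewhere. Applying the last bound to each of its two terms,
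\[
|\rho_\lambda(v-z)-\rho_1(v)|\leq\delta(v):=\frac{C_1}{1+v^2}+\frac{C_1K}{K^2+v^2}\,,
\]
and $\int\delta(v)\,dv=2\pi C_1$.

Take $x\in(t_{n-1},t_n]$ and put $z=t_n-x\in[0,1)$. The two integrals in (\ref{imbalance}) are $\int\phi(x+v)\rho_\lambda(v-z-y)\,dv$ and $\int\phi(x-v)\rho_1(v+z)\,dv$. Consequently
\[
I_n\leq|\mathcal H\phi(x)|+\int\big(|\phi(x+v)|+|\phi(x-v)|\big)\delta(v)\,dv\,,
\]
where $\mathcal H\phi(x)=\int_1^K[\phi(x+v)-\phi(x-v)]\,dv/v$. The operator $\mathcal H$ is a Fourier multiplier of modulus $2|\int_1^K\sin(\omega v)\,dv/v|$. This is at most $4$, because the sine integral lies in $[0,2]$ on the positive axis. We now take the $L^2$ norm in $x$ over the disjoint intervals $(t_{n-1},t_n]$, whose lengths are $w_n$. Plancherel's theorem and Young's inequality give (\ref{hilbert}) with $B=4+4\pi C_1$.

Next we show that flexibility forces a large imbalance. Fix $n\geq i$, and mark with a tilde the quantities built from $\tilde U$, with the same constant $\bar d$. Then $\tilde w_n=w_n$, $\tilde t_n=t_n$, and $\tilde\phi=\phi$ on $(-\infty,t_n]$. Put $Q=r+\lambda_0K$. Suppose that (\ref{flex}) holds, and that both $Z-t_n$ and $\tilde Z-t_n$ are at least $Q$. Set
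\[
x=t_{n+a-1}\,,\qquad\tilde x=\tilde t_{n+b-1}\,,\qquad\lambda=e^{\beta\Delta}\,.
\]
Both $x$ and $\tilde x$ lie in $[t_n,t_n+r]$, and $1/\lambda_0\leq\lambda\leq\lambda_0$. Until one of the two sequences is stopped, we have $\tilde d_{n+b+j}=d_{n+a+j}-\Delta$ and $\tilde w_{n+b+j}=\lambda w_{n+a+j}$. Since $x+K\leq Z$ and $\tilde x+\lambda K\leq\tilde Z$, it follows that
\[
\tilde\phi(\tilde x+\lambda t)=\phi(x+t)-\Delta\,,\qquad0<t\leq K\,.
\]
Integrating against $dt/t$, which is invariant under dilations,
\[
\int_\lambda^{\lambda K}\tilde\phi(\tilde x+t)\frac{dt}t=\int_1^K\phi(x+t)\frac{dt}t-\Delta\ln K\,.
\]
The second integral in (\ref{imbalance}) is the same for both sequences. Hence $I_n+\tilde I_n\geq\kappa\ln K$.

So whenever (\ref{flex}) holds, at least one of the two sequences has $Z-t_n<Q$ or $I_n\geq\frac12\kappa\ln K$. The weight $w_n$ is determined by $U_0,\dots,U_n$, and the two sequences have the same law. Therefore
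\[
\kappa\,\E\{w_n\}\leq2\,\E\{w_n\mathbf 1_{Z-t_n<Q}\}+\frac{8\,\E\{w_nI_n^2\}}{(\kappa\ln K)^2}\,.
\]
This inequality involves only the law of $U$, and we sum it over $n$. The intervals $(t_{n-1},t_n]$ with $Z-t_n<Q$ lie in $(Z-Q-1,Z]$, so their total length is at most $Q+1$. Using (\ref{hilbert}),
\begin{equation}
\kappa W\leq2(r+1+\lambda_0K)+\frac{8B^2\,Wg''}{(\kappa\ln K)^2}\,.
\end{equation}
Choose $K=\sqrt W$. If $g$ is at least a suitable $g_0(r,\kappa)>0$, the first term on the right is at most $\kappa W/2$. This proves (\ref{ode}) with $c_0=\kappa^3/(64B^2)$.

We conclude by the classical blow-up argument of Keller and Osserman \cite{ko}. Suppose that $G=g(\beta_0)\geq g_0$ for some $\beta_0\leq1$. Then (\ref{ode}) holds on all of $(0,\beta_0]$, and $g'<0$ on $(0,\beta_0)$. Multiplying (\ref{ode}) by $-g'$ and integrating from $\beta$ to $\beta_0$ gives $g'(\beta)^2\geq\frac23c_0[g(\beta)^3-G^3]$. Since $g$ is finite for all $\beta>0$,
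\[
\beta_0\leq\sqrt{\frac3{2c_0}}\int_G^\infty\!\frac{dg}{\sqrt{g^3-G^3}}=\sqrt{\frac3{2c_0G}}\int_1^\infty\!\frac{dx}{\sqrt{x^3-1}}\,.
\]
The last integral converges, so $G\leq C_0/\beta_0^2$. Taking $C_0\geq g_0$ covers the case $G<g_0$ as well. This proves (\ref{green}), and with it (\ref{main})--(\ref{hurst}).

Our first example is a centered Gaussian sequence with covariance $\E\{\xi_0\xi_X\}=\int_{-\pi}^\pi e^{i\omega X}f(\omega)\,d\omega/2\pi$ and $1/f$ integrable. By Kolmogorov's interpolation formula \cite{rozanov}, the variance of one increment given all the others is
\begin{equation}\label{kolmogorov}
v_0=\left(\frac1{2\pi}\int_{-\pi}^\pi\frac{d\omega}{f(\omega)}\right)^{-1}>0\,.
\end{equation}
Redrawing $U_{n+1}-U_n$ from its conditional law gives (\ref{flex}) with $a=b=1$. The shift $\Delta$ is centered Gaussian with variance $2v_0$, independent of the other increments. The disorder is thus flexible, with $\kappa$ depending only on $v_0$.

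This covers $V=\sigma B_H$, where $B_H$ is standard fBm, because then $f(\omega)$ is comparable to $|\omega|^{1-2H}$. Self-similarity and (\ref{NM}) give $N(L)=O(L^H)$. The increments are unbounded, so for the converse we use Theorem 1.1 of \cite{hn}: $\Prob\{\sup_{[0,t]}B_H\leq1\}\sim C_Ht^{H-1}$ with $0<C_H<\infty$. At $t=n$ this probability is at most $\Prob\{D_n\leq\sigma\}$, so (\ref{upper}) gives $N(L)\asymp L^H$. We recover $\mu_k(L)\asymp L^{-(1-H)}$, the case of \cite{ors}. Nothing else in this Letter relies on \cite{hn}.

Second, take \textit{any} stationary sequence and add to it an independent sequence of nonconstant, independent and identically distributed variables. Redrawing one of the added variables shows that the sum is flexible. An arbitrarily weak white noise is therefore enough for (\ref{main}).

Third, let $\xi_X=\sigma s_X$ with $s_X=\pm1$ and any $\sigma>0$. Suppose that both values of $s_X$ have conditional probability at least $\epsilon>0$ given the other signs. Redrawing one sign gives $|\Delta|=2\sigma$ with conditional probability at least $\epsilon$, so the disorder is flexible. This applies to a row of spins in any translation-invariant Ising Gibbs state with absolutely summable couplings at positive temperature.

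In the critical square-lattice model $\E\{s_0s_X\}$ is of order $X^{-1/4}$ \cite{wu}, so $\E\{V_L^2\}\asymp L^{2H}$ with $H=7/8$. Each $V_l$ with $l\leq L=2^p$ is a sum of increments over dyadic intervals, at most one of each length. Bounding the largest increment of each length by the root of the sum of squares, we find
\begin{equation}\label{dyadic}
m(L)\leq\sum_{j=0}^p\big(2^{p-j}\,\E\{V_{2^j}^2\}\big)^{1/2}=O(L^H)\,,
\end{equation}
since $H>1/2$. The Lebowitz inequality \cite{lebowitz} gives $\E\{V_L^4\}\leq3\,\E\{V_L^2\}^2$. By H\"older's inequality, $m(L)\geq\frac12\E\{|V_L|\}\geq(\E\{V_L^2\}/12)^{1/2}$. Hence (\ref{hurst}) yields
\begin{equation}
\mu_k(L)\asymp L^{-1/8}\qquad\text{for all }k>0,\ \sigma>0\,.
\end{equation}

Fourth, let $\xi_X=\sigma\eta(R_X)$. Here $R$ is a two-sided random walk with equally likely steps $-1,0,1$, and the $\eta(x)$ are fair signs, independent of each other and of $R$. To build $\tilde U$, insert one extra independent step in the reversed walk after its $n$th step. This does not change the law. With probability $1/3$ the extra step is $0$, and then (\ref{flex}) holds with $a=1$, $b=2$ and $|\Delta|=\sigma$. We have $\E\{V_L^2\}=\sigma^2\sum_{X,X'=1}^L\Prob\{R_X=R_{X'}\}=O(L^{3/2})$, and $L^{-3/4}V_L$ converges in law to a nonzero limit \cite{ks}. By (\ref{dyadic}) and Fatou's lemma $m(L)\asymp L^{3/4}$, so all moments are of order $L^{-1/4}$.

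We next verify b). For $\nu\geq1$, take Gaussian increments with $f(\omega)=\nu\max(|\omega|,e^{-\nu})$. Equation (\ref{kolmogorov}) gives $v_0=\pi\nu/(1+\nu+\ln\pi)\in[1/2,\pi]$, so one choice of $r$ and $\kappa$ works for all $\nu$. For $l\leq L=\lfloor e^\nu\rfloor$,
\[
\E\{V_l^2\}\leq\frac1\pi\int_0^\pi\min\Big(l^2,\frac{\pi^2}{\omega^2}\Big)f(\omega)\,d\omega=O(\nu^2)\,.
\]
The mean maximum of $L+1$ centered Gaussian variables is at most $\sqrt{2\ln(L+1)}$ times their largest standard deviation, so $m(L)=O(\nu^{3/2})$. By (\ref{NM}) and $\E\{\ln\tau_l\}\leq m(L)+\nu$, both $N(L)$ and $\E\{\ln\tau_l\}$ are at most $C_2\nu^{3/2}$ for a constant $C_2$.

For small $k$, choose $\nu=(2C_2k)^{-2}$. Jensen's inequality gives $2^k\mu_k(l)\geq e^{-\nu/2}$ for all $l\leq L$. The middle term of (\ref{main}) is then at least $e^{c/k^2}$, with $c>0$. For large $u$, choose $\nu$ so that $u=2C_2\nu^{3/2}$. Markov's inequality gives $\Prob\{2J_l\geq e^{-u}\}\geq1/2$, so the left side of (\ref{tail}) is at least $e^{cu^{2/3}}N(L)$. Since $Y_n\leq e^u$ implies $D_n\leq u$, the mean number of sites per record lying within $u$ of the running maximum is also at least $e^{cu^{2/3}}$.

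The last two examples use a lattice form of Molchan's identity for the first moment \cite{molchan}. With $Z_n=\sum_{j\leq n}e^{U_j}$, we have $1/Y_n=1-Z_{n-1}/Z_n\leq\ln(Z_n/Z_{n-1})$ for $n\geq1$. Hence, for any stationary disorder,
\begin{equation}\label{sumrule}
2\sum_{l=1}^L\mu_1(l)\leq1+\ln L+\E\{M_{L-1}\}\,.
\end{equation}

To verify c), draw $\gamma\in(0,1/4)$ with density $\gamma^{-1/2}$. Given $\gamma$, let the $s_X=\pm1$ be independent with mean $\gamma$. Put $\xi_X=\sigma(\gamma)s_X$, where the function $\sigma$ takes values in $\{\sigma_0,1\}$, with $\sigma_0>0$ chosen below. Redrawing one sign at fixed $\gamma$ shows that this disorder is flexible. Its records are those of the walk $R_n=U_n/\sigma(\gamma)$, whatever the function $\sigma$. Kac's formula for the mean maximum of a random walk \cite{kac}, applied at fixed $\gamma$, gives
\[
N(L)=1+\sum_{n=1}^{L-1}\frac{\E\{\max(R_n,0)\}}n\,.
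\]
Substitute $\gamma=x/\sqrt n$ and use the central limit theorem, with Hoeffding's bound for domination. The numerator is then asymptotic to $cn^{1/4}$, with $c>0$. So $N(L)\sim4cL^{1/4}$ and, by monotonicity, $S(L)\sim cL^{-3/4}$.

Let $\chi(L)=2\sum_{l\leq L}\mu_1(l)/N(L)$. If $\sigma\equiv1$, then (\ref{main}) gives $\chi\geq c_1$ for some $0<c_1<1$. Set $\sigma_0=c_1/2$. If $\sigma\equiv\sigma_0$, then (\ref{sumrule}) gives $\limsup\chi\leq c_1/2$. For any $\epsilon>0$, the values $\gamma>\epsilon$ contribute a bounded amount to the numerator of $\chi$, because their mean currents decay exponentially. The limit points of $\chi$ thus depend only on the function $\sigma$ near $\gamma=0$. At a given $L$, however, the values $\gamma<\epsilon$ contribute at most $2\sqrt\epsilon\,L$, which is negligible for small $\epsilon$. Switching $\sigma$ between its two values at points that tend to $0$ fast enough therefore gives $\liminf\chi\leq c_1/2$ and $\limsup\chi\geq c_1$. Then $\mu_1(L)/S(L)$ has no limit.

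Finally, a persistence exponent alone does not determine the moments. Build a stationary renewal sequence $\xi_X=\pm1$ from independent blocks. Each block is a fair sign followed by a random number of pairs $(s,-s)$, with a new fair sign $s$ in each pair. Let the number of pairs exceed $n$ with probability of order $n^{-1-\alpha}$, where $0<\alpha<1/2$. The potential stays within $2$ of a simple random walk that takes one step per block, independently of the block lengths. The blocks have finite mean length, so $m(L)\asymp L^{1/2}$. For unit steps $N(L)=1+m(L-1)$. By (\ref{mono}) and (\ref{sumrule}),
\[
S(L)\asymp L^{-1/2}\,,\qquad\mu_1(L)=O(L^{-1/2})\,.
\]
However, with probability of order $L^{-\alpha}$ no block starts in $[1,L]$. On this event $|V_l|\leq2$ along the whole segment, and $\tau_L\leq e^2L$. Thus $\mu_k(L)$ is at least a constant times $L^{-\alpha-k}$. For $k<1/2-\alpha$ this exceeds both $S(L)$ and $\mu_1(L)$ by a power of $L$. The low moments are dominated here by long plateaus of the potential, and the unrestricted law proposed in \cite{ors} fails. The bound (\ref{green}) shows that this mechanism cannot operate in a flexible chain.

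\end{document}
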